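\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{On multiplicative decompositions for regular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

A Chow--K\"unneth decomposition of a smooth projective variety is a
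splitting of its Chow motive that lifts the grading on cohomology.
Following Shen and Vial \cite{SV}, one calls it {\em multiplicative} if
it is respected by the intersection product. The model example comes
from the theorem of Beauville and Voisin \cite{BV} on the small diagonal
of a K3 surface. Such decompositions are rare (a very general curve of
genus $3$ has none), and one would like to know which feature of a K3
surface is responsible for them. A natural guess is the Hodge structure.
Say that a variety of dimension $2m$ is {\em of cohomological K3 type}
if its only non-zero Hodge numbers off the diagonal are
$h^{m-1,m+1}=h^{m+1,m-1}=1$; for a surface, this means $q=0$ and
$p_g=1$. Fu, Laterveer and Vial ask in \cite[Question 1]{FLV} whether
every such variety with ample or anti-ample canonical class has a
multiplicative Chow--K\"unneth decomposition.

In this paper, we show that the answer is negative already for surfaces
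with ample canonical class. There is no multiplicative decomposition on
a very general minimal surface with $p_g=K^2=1$, nor on a very general
member of any of the eleven families of Todorov surfaces
(Theorem~\ref{main}). In the other direction, we prove that the
Beauville--Voisin theorem holds for {\em every} minimal surface with
$q=0$ which is not of general type, whatever its geometric genus
(Theorem~\ref{ell}). We do not treat the Fano case of the question, nor
the uniqueness problem raised along with it.

Theorem~\ref{main} contradicts \cite[Theorem 2]{FLV}, which asserts that
the Todorov surfaces in two of the eleven families do have
multiplicative decompositions. We have not traced the discrepancy to a
particular step in that paper. However, the basic example only involves
two cubics and three lines in the plane, and we isolate it in
Remark~\ref{check} so that it can be verified separately.

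Our tools are classical. We replace a grading by the derivation which
generates it. For Chow motives this device appears in \cite{NOY}, and a
similar passage to a linear condition is known in the theory of formal
DG algebras \cite{Ka}. The obstruction is then detected by Mumford's
method of holomorphic forms \cite{Mu}. Theorem~\ref{ell} starts, as does
\cite{BV}, from the decomposition of the small diagonal of an elliptic
curve. The new point is to control the horizontal divisors, which on a
K3 surface are handled by means of rational curves. For related work,
see \cite{BMSY} on relative decompositions for compactified Jacobian
fibrations, and \cite{Kw} on the additive structure of the motive of a
genus one fibration.

\section{Euler derivations.}\label{eul}

All varieties are over $\C$, and all Chow groups and cohomology groups
have rational coefficients. Let $X$ be a connected smooth projective
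variety of dimension $d$. Its Chow motive $\h(X)$ is a commutative
algebra, with the product $\mu:\h(X)\otimes\h(X)\to\h(X)$ given by the
small diagonal $\delta\subset X^3$. A Chow--K\"unneth decomposition is a
decomposition $\h(X)=\bigoplus_i\h^i$ such that the cohomology of $\h^i$
is $H^i(X)$. It is multiplicative if $\mu$ sends $\h^i\otimes\h^j$ into
$\h^{i+j}$ for all $i$, $j$. We will then speak simply of a
multiplicative decomposition.

\begin{defn}
An {\em Euler derivation} on $X$ is an endomorphism
$E\in\CH^d(X\times X)$ of $\h(X)$ which acts on each $H^i(X)$ as
multiplication by $i$, and satisfies
\begin{equation}\label{leib}
E\circ\mu=\mu\circ(E\otimes\id+\id\otimes E).
\end{equation}
\end{defn}

\begin{lemma}\label{grading}
A variety with a multiplicative decomposition has an Euler derivation.
The converse holds if its motive is finite-dimensional in the sense of
\cite{Ki}.
\end{lemma}

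\begin{proof}
Given a multiplicative decomposition, let $E$ act by $i$ on $\h^i$. Both
sides of \eqref{leib} restrict to $(i+j)\mu$ on $\h^i\otimes\h^j$.

Conversely, for an Euler derivation $E$ the product
$\prod_{i=0}^{2d}(E-i)$ is homologically trivial, hence nilpotent if
$\h(X)$ is finite-dimensional \cite{Ki}. The idempotents of the algebra
$\Q[E]$ then give a Chow--K\"unneth decomposition such that $E-i$ is
nilpotent on $\h^i$. By \eqref{leib}, the component
$\h^i\otimes\h^j\to\h^k$ of $\mu$ intertwines an endomorphism whose only
eigenvalue is $i+j$ with one whose only eigenvalue is $k$. So it
vanishes unless $k=i+j$.
\end{proof}

Since \eqref{leib} is linear in $E$, its solutions can be averaged. The
following is a motivic version of the fact that formality is preserved
under domination \cite{MSZ}.

\begin{lemma}\label{descent}
Let $f:X'\to X$ be a surjective morphism of smooth projective varieties.
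If $X'$ has an Euler derivation, then so does $X$.
\end{lemma}

\begin{proof}
A suitable multiple $\eta$ of a power of an ample class on $X'$
satisfies $f_*\eta=[X]$. Let $\rho:\h(X')\to\h(X)$ be multiplication by
$\eta$ followed by $f_*$. By the projection formula,
$\rho\circ f^*=\id$, and $\rho$ is a map of $\h(X)$-modules. Given an
Euler derivation $E'$ on $X'$, set $E=\rho\circ E'\circ f^*$. Then $E$
acts by $i$ on $H^i(X)$, and
$$
E\circ\mu=\rho\circ\mu'\circ(E'f^*\otimes f^*+f^*\otimes E'f^*)
=\mu\circ(E\otimes\id+\id\otimes E),
$$
where $\mu'$ is the product on $\h(X')$.
\end{proof}

In particular, if $X'$ has a multiplicative decomposition and $\h(X)$ is
finite-dimensional, then $X$ has one too. Unlike in \cite{SV2}, no
compatibility between $f$ and the decomposition is required.

Now let $S$ be a regular surface, that is, one with $q=0$. Then
$\CH^1(S)$ injects into $H^2(S)$. Therefore an Euler derivation acts by
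$2$ on divisors, and \eqref{leib} gives
\begin{equation}\label{four}
E_*(A\cdot B)=4\,A\cdot B,\qquad A,B\in\CH^1(S).
\end{equation}
For a zero-cycle $o$ of degree $1$, the {\em modified small diagonal} is
\begin{equation}\label{gamma}
\Gamma(S,o)=\delta-\sum\Delta\times o+\sum o\times o\times S
\ \in\ \CH_2(S^3).
\end{equation}
Here $\Delta\subset S^2$ is the diagonal, and a sum without indices runs
over the three cyclic permutations of the factors. Since $H^1(S)=0$, the
K\"unneth formula shows that $\Gamma(S,o)$ is homologically trivial. It
vanishes if and only if the decomposition with projectors $o\times S$,
$\Delta-o\times S-S\times o$, $S\times o$ is multiplicative
\cite[Proposition 8.14]{SV}. In that case, applying $\Gamma(S,o)$ to
$A\times B$ shows that every product of two divisors is a multiple of
$o$.

\section{Families.}

We will use two standard facts about a cycle on the total space of a
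smooth projective family \cite[Theorem 3.1, Lemma 3.2]{V2}. The points
of the base over which it restricts to zero form a countable union of
closed subsets. If it restricts to zero on every closed fiber, then it
vanishes over a dense open subset of the base.

\begin{lemma}\label{spread}
Let $\Ss\to T$ be a smooth projective family of surfaces over an
irreducible variety. Then either a very general fiber has no Euler
derivation, or, after a dominant generically finite base change, there
is a cycle $E\in\CH^2(\Ss\times_T\Ss)$ which satisfies \eqref{leib} over
$T$ and restricts to an Euler derivation on every fiber.
\end{lemma}

\begin{proof}
Cycles on the fibers of $\Ss\times_T\Ss$ are parametrized by countably
many varieties over $T$. On each of them, the action on cohomology is
locally constant, and \eqref{leib} holds on a countable union of closed
subsets. Thus the Euler derivations on the fibers are parametrized by
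countably many irreducible varieties over $T$. If none of these
dominates $T$, we are in the first case. Otherwise, take a smooth
subvariety of one of them which is generically finite and dominant over
$T$, and shrink it so that \eqref{leib} holds over the base.
\end{proof}

By a canonical surface we mean a projective surface with at most
rational double points and ample canonical class.

\begin{lemma}\label{special}
Assume given a flat projective family of canonical surfaces over an
irreducible variety $T$, and denote by $S_t$ the minimal resolution of
the fiber over $t$. If $S_{t_0}$ has no Euler derivation for one point
$t_0\in T$, then $S_t$ has none for very general $t$.
\end{lemma}

\begin{proof}
Over a dense open subset of $T$, the surfaces $S_t$ form a smooth
projective family. If the conclusion fails, then by Lemma~\ref{spread},
$S_t$ has an Euler derivation for every $t$ in some dense open subset.
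Replace $T$ by the normalization of a curve which passes through $t_0$
and meets this subset. By Lemma~\ref{spread} again, after a finite base
change there is a relative Euler derivation $E$ over a dense open subset
of $T$.

After a further base change to a ramified cover of an \'etale
neighborhood of $t_0$, the $S_t$ are the fibers of a smooth proper
algebraic space $\Ss\to T$ \cite{A}. Extend $E$ to $\Ss\times_T\Ss$ by
taking closures. The difference of the two sides of \eqref{leib} is a
cycle class on $\Ss\times_T\Ss\times_T\Ss$ which vanishes on the generic
fiber. Its specialization to $t_0$ therefore vanishes
(\cite[20.3]{F}; see \cite{Vi} for intersection theory on algebraic
spaces). Since the action on cohomology is locally constant, $E$
restricts to an Euler derivation on $S_{t_0}$, a contradiction.
\end{proof}

To obtain an obstruction, recall Mumford's construction (\cite{Mu},
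\cite[10.2]{V1}). Let $X$ be a smooth projective surface with a
holomorphic $2$-form $\omega$, and let $V$ be a smooth variety. Every
class $\Phi\in\CH^2(V\times X)$ defines a regular $2$-form
$\Phi^*\omega$ on $V$. This form is linear in $\Phi$, and its formation
commutes with pullback along maps $V'\to V$ of smooth varieties. If
$\Phi$ is the closure of the graph of a rational map, it is the usual
pullback. If $V$ is projective, it is given by the action of $\Phi$ on
cohomology.

\begin{lemma}\label{obstr}
Let $\Ss\to T$ be a smooth projective family of regular surfaces over a
smooth irreducible variety, with two sections $s$, $s'$. Let
$g:\Ss\dashrightarrow X$ be a rational map defined along both sections.
Assume that
\begin{enumerate}
\item for every $t\in T$, the class $s(t)-s'(t)\in\CH_0(S_t)$ is a
product of two divisors, and
\item $(g\circ s)^*\omega\neq(g\circ s')^*\omega$.
\end{enumerate}
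Then a very general fiber $S_t$ has no Euler derivation.
\end{lemma}

\begin{proof}
Both assumptions survive a dominant base change. So if the claim is
false, we may assume by Lemma~\ref{spread} that there is a relative
Euler derivation $E$. Let $G\in\CH^2(\Ss\times X)$ be the closure of the
graph of $g$. Regard it as a relative correspondence from $\Ss$ to
$T\times X$, and let $\Phi=G\circ E$. Consider the form
$$
\beta=\Phi^*\omega-2\,G^*\omega
$$
on $\Ss$. Since $E$ acts by $2$ on $H^2(S_t)$, so does its transpose.
Therefore $\beta$ restricts to zero on every fiber. The fibers have no
holomorphic $1$-forms, so $\beta$ is pulled back from $T$. Hence
$s^*\beta=s'^*\beta$, that is,
$$
(s^*-s'^*)\Phi^*\omega=2\,(s^*-s'^*)G^*\omega.
$$
On the other hand, the first assumption and \eqref{four} give
$E_*(s-s')=4(s-s')$ on every fiber. After shrinking $T$, this holds on
$\Ss$. Applying $G$, we obtain $\Phi_*(s-s')=4\,G_*(s-s')$ in
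$\CH^2(T\times X)$, and so
$$
(s^*-s'^*)\Phi^*\omega=4\,(s^*-s'^*)G^*\omega.
$$
Thus $(s^*-s'^*)G^*\omega=0$, contrary to the second assumption.
\end{proof}

Note that nothing here is assumed about the shape of the
Chow--K\"unneth projectors, and no finite-dimensionality is needed.

\section{Elliptic surfaces.}

We begin with the positive result. Over a field, the following relation
is well known (see \cite{BV}); we need it over a base which we are not
allowed to shrink.

\begin{lemma}\label{cube}
Let $\A\to U$ be an elliptic scheme over a smooth curve, and let
$\theta\in\CH^1(\A)$ be the class of the zero section. On
$\A\times_U\A\times_U\A$, let $\theta_i$ be the pullback of $\theta$
from the $i$-th factor, and let $\Delta_{ij}$ be the partial diagonals.
Then the class of the small diagonal is
$$
\sum\Delta_{12}\theta_3-\sum\theta_1\theta_2.
$$
\end{lemma}

\begin{proof}
The normal bundle of the zero section is torsion, since the discriminant
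trivializes its twelfth power. Hence $\theta^2=0$. Let $x_1,x_2,x_3$ be
the projections to $\A$. By the theorem of the cube, for $a\in\Z^3$ we
have
$$
(a_1x_1+a_2x_2+a_3x_3)^*\theta
=\sum_ia_i^2\theta_i+\sum_{i<j}a_ia_jP_{ij}
$$
for certain divisor classes $P_{ij}=P_{ji}$. The square of this
expression vanishes for all $a$. Comparing coefficients gives
$$
\theta_i^2=0,\qquad\theta_iP_{ij}=0,\qquad
P_{12}P_{13}=-\theta_1P_{23}.
$$
Since $\Delta_{ij}=\theta_i+\theta_j-P_{ij}$, the small diagonal is
$$
\Delta_{12}\Delta_{13}=\sum\theta_1\theta_2-\sum P_{12}\theta_3
=\sum\Delta_{12}\theta_3-\sum\theta_1\theta_2,
$$
as required.
\end{proof}

\begin{theorem}\label{ell}
Let $S$ be a minimal smooth projective surface with $q=0$ which is not
of general type. Then there is a point $o\in S$ with $\Gamma(S,o)=0$. In
particular, $S$ has a multiplicative decomposition, and all products of
two divisors on $S$ are multiples of $o$.
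\end{theorem}

\begin{proof}
If $S$ is rational, the Chow groups of $S^3$ inject into cohomology, and
there is nothing to prove. If $S$ is a K3 surface, the claim is proved
in \cite{BV}. In the remaining cases there is a relatively minimal genus
one fibration $f:S\to\PP^1$, possibly with multiple fibers and with no
section \cite{BHPV}. Denote by $F$ the class of a fiber.

Let $\Sigma\subset\PP^1$ be the set of points $t$ such that the fiber
$F_t$ is not a multiple of a smooth curve, and let $U$ be its
complement. The Euler number of $S$ is $12(1+p_g)>0$, so $\Sigma$ is not
empty. By Kodaira's classification, $F_t$ is a connected union of
rational curves for every $t\in\Sigma$.

Choose a finite cover $U'\to U$ by a smooth connected curve such that
the generic fiber of $f$ acquires a rational point, and the ramification
indices over each multiple fiber are divisible by its multiplicity. Let
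$m$ be the degree of the cover. The normalization of
$f^{-1}(U)\times_UU'$ is then an elliptic scheme $\A\to U'$, and the map
$\psi:\A\to f^{-1}(U)$ is finite of degree $m$. Let $D$ be the divisor
on $S$ obtained by pushing forward the zero section and taking the
closure. The zero-cycle $F\cdot D$ has degree $m$ and can be supported
on any fiber. Therefore all the points of all the fibers $F_t$,
$t\in\Sigma$, have one and the same class $o$. Computing on such a
fiber, and using the decomposition of the diagonal of $\PP^1$, we get
\begin{equation}\label{fib}
F\cdot D=m\,o,\qquad\Delta_*(F\cdot D)=m\,o\times o,\qquad
\Delta_*F=F\times o+o\times F.
\end{equation}

Now push the relation of Lemma~\ref{cube} forward along $\psi$ to the
part of $S\times_{\PP^1}S\times_{\PP^1}S$ which lies over $U$, take
closures, and map the result to $S^3$. The small diagonal gives
$m\delta$. The cycles $\Delta_{12}\theta_3$ and $\theta_1\theta_2$ give
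the images of $S\times_{\PP^1}D$ and $D\times_{\PP^1}S$ under
$\Delta\times\id:S^2\to S^3$. The divisor
$S\times_{\PP^1}S\subset S^2$ has class $F\times S+S\times F$, so these
images are
$$
\Delta_*F\times D+\Delta\times(F\cdot D)\qquad\text{and}\qquad
\Delta_*(F\cdot D)\times S+\Delta_*D\times F.
$$
Write $\Gamma=\Gamma(S,o)$. By \eqref{fib} and the localization
sequence,
\begin{equation}\label{rel}
m\Gamma=\sum\left(\Delta_*F\times D-\Delta_*D\times F\right)+R,
\end{equation}
where $R$ is a $2$-cycle supported on the union of the $F_t^3$,
$t\in\Sigma$.

Let $W\subset\CH_2(S^3)$ be the span of the classes $A\times B\times o$,
$A,B\in\CH^1(S)$, and of their permutations. By the K\"unneth formula,
$W$ injects into cohomology. Every component of $F_t^3$ is a finite
image of $(\PP^1)^3$, so $R\in W$. Moreover, $\Delta_*F\times D\in W$ by
\eqref{fib}. Set
$$
\eps=\Delta_*D-D\times o-o\times D\in\CH_1(S^2).
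$$
This class is symmetric, and it is homologically trivial because $q=0$.
By \eqref{rel}, the class $m\Gamma+\sum\eps\times F$ lies in $W$. Being
homologically trivial, it vanishes:
\begin{equation}\label{key}
m\Gamma=-\sum\eps\times F.
\end{equation}

It remains to show that $\eps=0$. Intersecting $\eps$ with $S\times D$
and projecting to the first factor gives the zero-cycle
$c=D\cdot D-\deg(D\cdot D)\,o$. By \eqref{gamma}, intersecting $\Gamma$
with $S\times S\times D$ and projecting to the first two factors gives
$\eps$. The latter operation turns \eqref{key} into
$m\eps=-m\eps-c\times F-F\times c$, that is,
$$
2m\,\eps=-c\times F-F\times c.
$$
The former operation turns this into $2mc=-mc$. Thus $c=0$, hence
$\eps=0$, and $\Gamma=0$ by \eqref{key}.
\end{proof}

\section{Todorov surfaces.}

We now turn to surfaces of general type. A {\em Todorov surface} is a
minimal surface $S$ of general type with $q=0$ and $p_g=1$ whose
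bicanonical map factors through a double cover of a K3 surface with
rational double points \cite{T}. Its {\em type} is the pair
$(\alpha,k)$, where $2^\alpha$ is the order of the $2$-torsion subgroup
of $\Pic(S)$, and $k=K_S^2+8$. Morrison \cite{Mo} proved that the
possible types are
\begin{gather*}
(0,9),\ (0,10),\ (0,11),\ (1,10),\ (1,11),\ (1,12),\\
(2,12),\ (2,13),\ (3,14),\ (4,15),\ (5,16),
\end{gather*}
and that the canonical models of the surfaces of each type form one
irreducible family. By Lemma~\ref{special}, we only need one surface of
each type which has no Euler derivation. We will find it among the
Galois covers of rational surfaces with group $(\Z/2)^2$.

Let $Y$ be a smooth projective rational surface. Let $D_1$, $D_2$, $D_3$
be non-empty smooth curves on $Y$, with equations $d_1$, $d_2$, $d_3$,
whose sum is a reduced divisor with normal crossings. Call these data
{\em admissible} if
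\begin{itemize}
\item $D_1+D_2\in|-2K_Y|$;
\item for $i=1,2$ we have $D_i+D_3\in|2M_i|$, where $M_i$ is a line
bundle such that $K_Y+M_i$ has no cohomology;
\item $D_3$ is irreducible, and $D_3^2>0$.
\end{itemize}
Let $\pi:S\to Y$ be the normalization of the cover
$$
w_1^2=d_1d_3,\qquad w_2^2=d_2d_3.
$$
Let $X_0$ be the intermediate double cover of $Y$ generated by
$w_3=w_1w_2/d_3$. Since $w_3^2=d_1d_2$, this is a K3 surface with nodes
over $D_1\cap D_2$, and it does not depend on $D_3$. Denote its minimal
resolution by $X$.

By the standard formulas for such covers \cite[\S2]{C2}, the surface $S$
is smooth, and
$$
\pi_*\calo_S=\calo_Y\oplus M_1^{-1}\oplus M_2^{-1}\oplus\calo_Y(K_Y),
\qquad 2K_S=\pi^*(2K_Y+D_1+D_2+D_3)=\pi^*D_3.
$$
It follows that $q=0$, $p_g=1$, and $S$ is minimal of general type with
$K_S^2=D_3^2$. If $D_3$ is ample, so is $K_S$. The preimage
$B\subset X_0$ of $D_3$ is nef with $B^2=2K_S^2$, so that
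$h^0(X_0,B)=K_S^2+2=h^0(S,2K_S)$. Hence the bicanonical map factors
through $X_0$, and $S$ is a Todorov surface.

Say that a point $y\in Y$ outside $D_1\cup D_2\cup D_3$ is {\em split}
if there are smooth rational curves $\Lambda_1,\Lambda_2\subset Y$ which
meet only at $y$, and transversally, such that $D_i+D_3$ cuts out on
$\Lambda_i$ a divisor with even multiplicities, $i=1,2$.

\begin{lemma}\label{crit}
Fix $Y$, $D_1$, $D_2$, and let $d_3$ vary in an algebraic family of
admissible data over a smooth irreducible variety $T$. Assume given a
dominant morphism $y:T\to Y$ such that $y(t)$ is split for the data
corresponding to $t$, for every $t\in T$. Then for very general $t$, the
surface $S_t$ has no Euler derivation.
\end{lemma}

\begin{proof}
Passing to an \'etale cover of $T$, choose a section $s$ of the family
of surfaces $S_t$ such that $s(t)$ lies over $y(t)$. Let $s'$ be its
image under the involution $(w_1,w_2)\mapsto(w_1,-w_2)$.

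Fix $t$. Since $\Lambda_i\cong\PP^1$, the restriction of $d_id_3$ to
$\Lambda_i$ is the square of a non-zero section $l_i$ of
$M_i|_{\Lambda_i}$. Thus the preimage of $\Lambda_i$ in $S_t$ is the
union of two curves $\Lambda_i^+$, $\Lambda_i^-$, given outside the
branch locus by $w_i=\pm l_i$. Choose the signs of $l_1$, $l_2$ so that
$s(t)$ lies on $\Lambda_1^+$ and $\Lambda_2^+$. The map $\pi$ is \'etale
over $y(t)$, and the four points of this fiber are distinguished by the
signs of $w_1$ and $w_2$. Therefore
\begin{equation}\label{pts}
\Lambda_1^+\cdot\Lambda_2^+=s(t),\qquad
\Lambda_1^+\cdot\Lambda_2^-=s'(t).
\end{equation}
In particular, $s(t)-s'(t)$ is a product of two divisors.

Let $g$ be the natural rational map from the total space of the family
to $X$, and let $\omega\neq0$ be a holomorphic $2$-form on $X$. We have
$g\circ s'=\iota\circ g\circ s$, where $\iota$ is the involution
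$w_3\mapsto-w_3$. Since $Y$ is rational, $\iota^*\omega=-\omega$. Hence
$$
(g\circ s)^*\omega-(g\circ s')^*\omega=2\,(g\circ s)^*\omega.
$$
This is not zero, because $g\circ s:T\to X$ is dominant. Now apply
Lemma~\ref{obstr}.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be either
\begin{enumerate}
\item a very general minimal surface with $p_g=K^2=1$, or
\item a very general Todorov surface of any one of the eleven types.
\end{enumerate}
Then $S$ is of cohomological K3 type and has no multiplicative
Chow--K\"unneth decomposition. Neither does any smooth projective
variety which admits a surjective morphism onto $S$. In the first case,
and for the types $(0,9)$ and $(5,16)$, the class $K_S$ is ample.
\end{theorem}

\begin{proof}
By Lemmas~\ref{grading} and \ref{descent}, it suffices to rule out an
Euler derivation on $S$. Minimal surfaces with $p_g=K^2=1$ are regular.
Their canonical models are complete intersections of type $(6,6)$ in
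$\PP(1,2,2,3,3)$, and form an irreducible family \cite{C1} which
contains the type $(0,9)$. Ampleness is an open condition. So by
Lemma~\ref{special}, it is enough to construct one Todorov surface of
each type with no Euler derivation, with $K$ ample for the types $(0,9)$
and $(5,16)$.

\smallskip

{\em The type $(0,9)$.} Let $Y=\PP^2$, and let $D_1$, $D_2$ be smooth
cubics which meet transversally. For a general pair
$(t_1,t_2)\in D_1\times D_2$, let $\Lambda_i$ be the tangent line to
$D_i$ at $t_i$, and write $\Lambda_i\cdot D_i=2t_i+q_i$. Let $D_3$ be
the line through $q_1$ and $q_2$. Then $D_3$ is a general line, and the
data are admissible with $M_1=M_2=\calo(2)$. The class $K_S$ is ample,
and $K_S^2=1$.

The curve $D_i+D_3$ cuts out $2t_i+2q_i$ on $\Lambda_i$. The point
$y=\Lambda_1\cap\Lambda_2$ sweeps out a dense subset of the plane, since
through any point one can draw a tangent to each cubic. In particular,
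$y\notin D_1\cup D_2$. Also $y\notin D_3$, because
$\Lambda_i\cap D_3=\{q_i\}$ and $q_1\neq q_2$. Thus $y$ is split, and
Lemma~\ref{crit} applies.

\smallskip

{\em The other types.} Let $(u,v)$ be coordinates on
$\PP^1\times\PP^1$. Consider a grid of eight lines $u=a_i$, $v=b_j$,
$1\leq i,j\leq4$, and write $ij$ for the vertex $(a_i,b_j)$. Let $Z$ be
one of the following sets of vertices. The column $(\alpha,k)$ will be
justified at the end of the proof.
$$
\begin{array}{l|c@{\qquad\quad}l|c}
Z&(\alpha,k)&Z&(\alpha,k)\\ \hline
\emptyset&(5,16)&11,12,22,33&(1,12)\\
11&(4,15)&11,12,22,33,44&(1,11)\\
11,22&(3,14)&11,12,22,23,33&(0,11)\\
11,22,33&(2,13)&11,12,22,33,34,44&(1,10)\\
11,22,33,44&(2,12)&11,12,22,23,33,44&(0,10)
\end{array}
$$
We claim that there exist a grid, a smooth curve $C$ of bidegree
$(2,2)$, and ramification points $r_1$, $r_2$ of the projections
$u,v:C\to\PP^1$, such that
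\begin{itemize}
\item[(a)] $C$ is transversal to the lines of the grid, and the vertices
which lie on $C$ are exactly those in $Z$;
\item[(b)] $H^1(C,\calo_C(2,2)(-Z-r_1-r_2))=0$.
\end{itemize}

To see this, choose the curve first. Let $\sigma$, $\tau$ be the
covering involutions of the two projections of the genus one curve $C$.
Take $C$ such that the translation $\sigma\tau$ has infinite order, and
fix $r_1$, $r_2$. The infinite dihedral group generated by $\sigma$ and
$\tau$ acts freely outside a countable subset of $C$. Join two elements
of $Z$ if they lie on a common line. Then $Z$ falls into chains of $1$,
$3$ or $5$ points. Realize each chain as an initial segment of a
sequence
$$
x,\quad\sigma x,\quad\tau\sigma x,\quad\sigma\tau\sigma x,\quad
\tau\sigma\tau\sigma x,
$$
with very general starting points $x$ lying in distinct free orbits.
Draw both lines through each of these points, and complete the grid with
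general lines. All the lines are transversal to $C$. If a vertex
$x'\in C$ were not in $Z$, then both $\sigma x'$ and $\tau x'$ would be
in $Z$. They would belong to the same chain, and this chain would then
contain $x'$. This proves (a).

The line bundle in (b) has degree $6-|Z|$, so (b) holds if $|Z|\leq5$.
If $|Z|=6$, we need this bundle to be non-trivial. The divisors
$x'+\sigma x'$ are all linearly equivalent. So the sum of the points of
a chain is equivalent to a fixed divisor plus the last point of the
chain, and the class of $Z$ moves when one starting point moves. This
proves (b).

Now let $Y$ be the blow-up of $\PP^1\times\PP^1$ at $Z$. Let $D_1$,
$D_2$, $D_3$ be the strict transforms of $\bigcup_i\{u=a_i\}$, of
$\bigcup_j\{v=b_j\}$ and of $C$. By (a), their sum has normal crossings.
The bundles $K_Y+M_1$, $K_Y+M_2$ are the pullbacks of $\calo(1,-1)$ and
$\calo(-1,1)$, so the data are admissible, and $K_S^2=8-|Z|$. For
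$Z=\emptyset$, the class $K_S$ is ample.

Set $u_0=u(r_1)$ and $v_0=v(r_2)$. The line $\Lambda_1=\{u=u_0\}$ is
tangent to $C$, so by (a) it is not a line of the grid. It is disjoint
from $D_1$ and cuts out $2r_1$ on $D_3$. Similarly,
$\Lambda_2=\{v=v_0\}$ is disjoint from $D_2$ and cuts out $2r_2$ on
$D_3$. Since $C$ is smooth, $r_1\neq r_2$, so that $y=(u_0,v_0)$ is not
on $C$. Thus $y$ is split.

Keep the grid fixed, and vary the equation $Q$ of $C$ among the forms of
bidegree $(2,2)$ vanishing on $Z$. Condition (a) is open, and the simple
ramification points $r_1$, $r_2$ follow the deformation on an \'etale
neighborhood $T$ of $Q$. This gives a map $y:T\to Y$ whose values are
split. In affine coordinates, its derivative in the direction $Q'$ is
$$
\left(-\frac{Q'(r_1)}{\partial_uQ(r_1)},\
-\frac{Q'(r_2)}{\partial_vQ(r_2)}\right).
$$
Every section of $\calo_C(2,2)(-Z)$ is the restriction of some $Q'$. By
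(b), the values of such a section at $r_1$ and $r_2$ can be prescribed
arbitrarily. So $y$ is dominant, and Lemma~\ref{crit} applies.

It remains to compute the type. We have $k=16-|Z|$. The surface $X$ is
the Kummer surface of the product of the two elliptic curves branched
over the $a_i$ and over the $b_j$. Its sixteen exceptional curves are
indexed by the vertices of the grid, which form the affine space
$\mathbb{F}_2^2\times\mathbb{F}_2^2$. A sum of distinct exceptional
curves is divisible by $2$ in $\Pic(X)$ if and only if the indicator
function of its index set is affine \cite{N}.

A blow-up of $S$ is the double cover of $X$ branched along $B$ and the
exceptional curves not indexed by $Z$. Here $B$ is connected, being a
double cover of $C$ with $16-2|Z|>0$ branch points. Since $\Pic(X)$ has
no torsion, \cite[Lemme 2]{B} identifies the $2$-torsion in $\Pic(S)$
with the group of $2$-divisible sums of components of the branch curve,
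taken modulo the sum of all components. Each class has a unique
representative which does not involve $B$. Thus $\alpha$ is the
dimension of the space of affine functions vanishing on $Z$. In other
words, $\alpha=5$ for $Z=\emptyset$, and otherwise $\alpha$ is the
codimension of the affine span of $Z$.

Every permutation of $\mathbb{F}_2^2$ is affine, so we may identify $ij$
with $(e_i,e_j)$, where $e_1,\dots,e_4$ are the elements of
$\mathbb{F}_2^2$. Any three of the points $ii$ span the diagonal plane.
In the quotient by this plane, $12$ and $34$ have the same non-zero
image, while $12$ and $23$ have independent images. This gives the
values of $\alpha$ in the table.
\end{proof}

\begin{remark}\label{check}
For the decompositions described at the end of Section~\ref{eul}, the
plane example can be checked without Lemma~\ref{obstr}. By \eqref{pts},
each of the points $s(t)$, $s'(t)$ is a product of two divisors. If
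$\Gamma(S_t,o)=0$ for some $o$, these two points are rationally
equivalent, and so are their images $p$ and $\iota(p)$ on the K3 surface
$X$. The class of $p+\iota(p)$ comes from $\PP^2$, so it is independent
of $p$. Since $p$ is a general point of $X$, vanishing of the modified
small diagonal for all $t$ would force $\CH_0(X)=\Q$. This contradicts
Mumford's theorem \cite{Mu}.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[A]{A} M. Artin, {\em Algebraic construction of Brieskorn's
resolutions}, J. Algebra {\bf 29} (1974), 330--348.

\bibitem[BMSY]{BMSY} Y. Bae, D. Maulik, J. Shen, and Q. Yin, {\em On
generalized Beauville decompositions}, arXiv:2402.08861.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, and A. Van de Ven,
{\em Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[B]{B} A. Beauville, {\em Sur le nombre maximum de points
doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, Journ\'ees de
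g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980,
207--215.

\bibitem[BV]{BV} A. Beauville and C. Voisin, {\em On the Chow ring of a
K3 surface}, J. Algebraic Geom. {\bf 13} (2004), 417--426.

\bibitem[C1]{C1} F. Catanese, {\em Surfaces with $K^2=p_g=1$ and their
period mapping}, Lecture Notes in Math. {\bf 732}, Springer, 1979,
1--29.

\bibitem[C2]{C2} F. Catanese, {\em On the moduli spaces of surfaces of
general type}, J. Differential Geom. {\bf 19} (1984), 483--515.

\bibitem[FLV]{FLV} L. Fu, R. Laterveer, and Ch. Vial, {\em
Multiplicative Chow--K\"unneth decompositions and varieties of
cohomological K3 type}, Ann. Mat. Pura Appl. {\bf 200} (2021),
2085--2126. Numbering as in arXiv:1911.06580.

\bibitem[F]{F} W. Fulton, {\em Intersection theory}, 2nd ed., Springer,
1998.

\bibitem[Ka]{Ka} D. Kaledin, {\em Some remarks on formality in
families}, Mosc. Math. J. {\bf 7} (2007), 643--652.

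\bibitem[Kw]{Kw} D. Kawabe, {\em Chow motives of genus one fibrations},
arXiv:2201.06162.

\bibitem[Ki]{Ki} S.-I. Kimura, {\em Chow groups are finite dimensional,
in some sense}, Math. Ann. {\bf 331} (2005), 173--201.

\bibitem[MSZ]{MSZ} A. Milivojevi\'c, J. Stelzig, and L. Zoller, {\em
Formality is preserved under domination}, arXiv:2306.12364.

\bibitem[Mo]{Mo} D. Morrison, {\em On the moduli of Todorov surfaces},
Algebraic geometry and commutative algebra, Vol. I, Kinokuniya, 1988,
313--355.

\bibitem[Mu]{Mu} D. Mumford, {\em Rational equivalence of $0$-cycles on
surfaces}, J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem[NOY]{NOY} A. Negu\c{t}, G. Oberdieck, and Q. Yin, {\em Motivic
decompositions for the Hilbert scheme of points of a K3 surface},
J. Reine Angew. Math. {\bf 778} (2021), 65--95.

\bibitem[N]{N} V. Nikulin, {\em On Kummer surfaces}, Math. USSR Izv.
{\bf 9} (1975), 261--275.

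\bibitem[SV1]{SV} M. Shen and Ch. Vial, {\em The Fourier transform for
certain hyperK\"ahler fourfolds}, Mem. Amer. Math. Soc. {\bf 240}
(2016), no. 1139.

\bibitem[SV2]{SV2} M. Shen and Ch. Vial, {\em The motive of the Hilbert
cube $X^{[3]}$}, Forum Math. Sigma {\bf 4} (2016), e30.

\bibitem[T]{T} A. Todorov, {\em A construction of surfaces with $p_g=1$,
$q=0$ and $2\leq(K^2)\leq8$}, Invent. Math. {\bf 63} (1981), 287--304.

\bibitem[Vi]{Vi} A. Vistoli, {\em Intersection theory on algebraic
stacks and on their moduli spaces}, Invent. Math. {\bf 97} (1989),
613--670.

\bibitem[V1]{V1} C. Voisin, {\em Hodge theory and complex algebraic
geometry II}, Cambridge Univ. Press, 2003.

\bibitem[V2]{V2} C. Voisin, {\em Chow rings, decomposition of the
diagonal, and the topology of families}, Ann. of Math. Studies
{\bf 187}, Princeton Univ. Press, 2014.

\end{thebibliography}

\end{document}
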